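\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,natbib,fullpage,dsfont}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\ind{{\mathds 1}}
\def\var{{\rm Var}}
\def\cov{{\rm Cov}}
\def\sgn{{\rm sgn}}
\def\mar{{\rm Mar}}
\def\rem{{\rm Rem}}
\def\bi{{\boldsymbol{i}}}
\def\bj{{\boldsymbol{j}}}
\def\bk{{\boldsymbol{k}}}
\def\cL{{\mathcal L}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\toP{\stackrel{P}{\to}}

\begin{document}

\title{\LARGE Sharp bootstrap theory for weighted U-statistics\\ under data heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine what Efron's bootstrap estimates when it is applied to a weighted U-statistic of independent, non-identically distributed data. For every degree, weight array and square integrable kernel, we bound the distance from the bootstrap law to the law of the statistic under i.i.d.\ sampling from the average distribution. The bounds are non-asymptotic and optimal up to constants, both for the standard deviation and in Wasserstein distance. They assume no homogeneity, nondegeneracy or Gaussian limit. As a result, the homogeneity conditions of Han and Qian (2018) are replaced by one necessary and sufficient condition, and the problem of distributional consistency that they left open is settled. For bounded kernels we also give confidence intervals that stay valid under arbitrary heterogeneity. For Kendall's tau and the AP correlation, such intervals are asymptotically exact when the scores are stochastically ordered.
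\end{abstract}

\section{Introduction}

The object of this paper is the weighted U-statistic of degree $m$,
\begin{equation}\label{eq:U}
U_n=\sum_{\bi\in I_n^m}a(\bi)\,h(X_{i_1},\ldots,X_{i_m}),
\end{equation}
where $I_n^m$ is the set of $m$-tuples $\bi=(i_1,\ldots,i_m)$ of distinct elements of $\{1,\ldots,n\}$. The observations $X_i$ are independent, with laws $P_i$ on a measurable space $\mathcal X$. The weights $a$, the kernel $h$ and the laws $P_i$ may all change with $n$, and no symmetry is assumed. The usual factor $(n-m)!/n!$ is absorbed into $a$.

Two examples are Kendall's tau and the average-precision (AP) correlation of \citet{yilmaz}. Up to affine maps, they are
\begin{equation}\label{eq:rank}
U_n^{\rm Ken}=\sum_{j<i}\frac{\ind(X_j>X_i)}{n(n-1)},\qquad
U_n^{\rm AP}=\sum_{j<i}\frac{\ind(X_j>X_i)}{(n-1)(i-1)}.
\end{equation}
In information retrieval, $X_i$ is the score that an algorithm gives to the item of true rank $i$. The scores of a useful algorithm are far from identically distributed.

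The theory of unweighted U-statistics begins with \citet{hoeffding}. For i.i.d.\ data, \citet{bf} proved bootstrap consistency in the nondegenerate case, and \citet{ag} treated degenerate kernels, for which the bootstrap must be modified. Weighted U-statistics can have non-Gaussian limits even for i.i.d.\ data \citep{oneil,major}.

The closest earlier work is that of \citet{hq}. They proved a central limit theorem for \eqref{eq:U} under a fourth moment bound, a Lyapunov condition and a nondegeneracy condition. Adding three homogeneity conditions, they showed that Efron's bootstrap \citep{efron} estimates $\var(U_n)$ consistently. They left the consistency of the bootstrap distribution of $U_n$ as an open problem.

Our main result, Theorem \ref{thm:main}, describes the bootstrap with none of these conditions. Let $\cL_n^*$ be the bootstrap law of the centered statistic, and let $\bar\cL_n$ be its law under i.i.d.\ sampling from $n^{-1}\sum_iP_i$. Write $\sigma_n^*$ and $\bar\sigma_n$ for their standard deviations. Then
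\[
E|\sigma_n^*-\bar\sigma_n|\le C\gamma_n,\qquad
E\,d_W(\cL_n^*,\bar\cL_n)\le C\{\gamma_n(\bar\sigma_n+\gamma_n)\}^{1/2},
\]
where $C$ depends only on $m$ and $\gamma_n$ is an explicit Lindeberg-type quantity. For bounded kernels and bounded weights in the usual normalization, $\gamma_n=O(n^{-1})$. Neither bound can be improved. Under assumptions weaker than those of Han and Qian, it follows that variance consistency, distributional consistency and the condition $\bar\sigma_n^2/\var(U_n)\to1$ are equivalent. We complement this with a normal approximation that needs no nondegeneracy, and with a resampling estimator that remains usable when the bootstrap fails.

\subsection{Other related work}

For sample means, the idea that the bootstrap targets the average distribution goes back to \citet{liu} and \citet{liusingh}. Necessary and sufficient conditions in that case are in \citet{mammen}. \citet{cd} recently bounded the bootstrap error for norms of unweighted, nondegenerate, Hilbert-valued U-statistics of non-identically distributed data, under a balance condition on the means. \citet{as} used Lindeberg's method to study the bootstrap of i.i.d.\ data without asymptotic normality. They require the statistic to be close to a smooth function on which each observation has influence $o(n^{-1/3})$. We also use a Lindeberg-type path, but it runs through resampling measures, and no smoothness or small influence is required.

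Our normal approximation uses known tools of Stein's method \citep{chatterjee,lrp,ps}, including the treatment of indicators in \citet{sz}. Our variance estimator combines the inequality of \citet{es} with the differencing idea of \citet{rice}.

\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$ and $X_\bi=(X_{i_1},\ldots,X_{i_m})$, and $\bi\ni i$ means that $i$ is an entry of $\bi$. The point mass at $x$ is $\delta_x$, and $Q^k$ is the $k$-fold product of a measure $Q$. The symbol $\|\cdot\|_q$ is the $L^q$ norm of a random variable or the $\ell^q$ norm of a vector. For functions, $\|\cdot\|_\infty$ is the supremum norm. For laws with distribution functions $F$ and $G$, the Wasserstein and Kolmogorov distances are $d_W=\int|F-G|$ and $d_K=\sup|F-G|$. The standard Gaussian distribution function is $\Phi$. The letter $C$ denotes a constant that depends only on $m$ and may change from line to line.

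\subsection{Structure of the manuscript}

Section \ref{sec:main} states the general results: normal approximation, Efron's bootstrap, and the resampling estimator. Section \ref{sec:app} treats the statistics in \eqref{eq:rank}, and Section \ref{sec:disc} lists what remains open. The proofs are in the appendices.

\section{Main results}\label{sec:main}

Let $\cL_n$ be the law of $U_n-EU_n$, and let $\sigma_n^2$ be its variance. Asymptotic statements, and bounds that divide by $\sigma_n$, assume $\sigma_n>0$. Define
\[
r_i=\sum_{\bi\ni i}|a(\bi)|,\qquad r=(r_1,\ldots,r_n),\qquad M_q=\max_{\bi\in I_n^m}\|h(X_\bi)\|_q .
\]

\begin{theorem}[Normal approximation]\label{thm:clt}
For every $q\in[2,\infty]$ with $M_q<\infty$,
\[
d_W\{\cL_n,N(0,\sigma_n^2)\}\le CM_q\|r\|_q .
\]
If $M_\infty<\infty$, then also $d_K\{\cL_n,N(0,\sigma_n^2)\}\le CM_\infty\|r\|_\infty/\sigma_n$.
\end{theorem}

\begin{remark}\label{rem:clt}
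In the notation of \citet{hq}, $\|r\|_K^K\asymp n^{1-K}A_{K,1}(n)$ for $K=2,3$, while $M_4^4\le M(n)$ and $V(n)\le\sigma_n^2$. Their Lyapunov condition $n^{-2}V(n)^{-3/2}A_{3,1}(n)M(n)^{3/4}\to0$ therefore implies $M_3\|r\|_3=o(\sigma_n)$. So their nondegeneracy condition is not needed for asymptotic normality. The case $q=3$ of the first bound also follows from \citet{bkr}. For bounded kernels and $|a|\le Cn^{-m}$, the case $q=3$ requires $n^{4/3}\sigma_n^2\to\infty$, whereas $q=\infty$ requires only $n^2\sigma_n^2\to\infty$.
\end{remark}

We turn to the bootstrap. For a probability measure $Q$, let $\cL(Q)$ and $\sigma(Q)$ be the centered law and the standard deviation of \eqref{eq:U} when the data are $n$ i.i.d.\ draws from $Q$. Put
\[
\hat P=\frac1n\sum_{i=1}^n\delta_{X_i},\qquad \bar P=\frac1n\sum_{i=1}^nP_i .
\]
Efron's bootstrap reports $\cL_n^*=\cL(\hat P)$ and $\sigma_n^*=\sigma(\hat P)$. Their deterministic counterparts are $\bar\cL_n=\cL(\bar P)$ and $\bar\sigma_n=\sigma(\bar P)$.

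The weights enter through their signed marginal sums. For $\emptyset\ne S\subseteq[m]$ and $\bk\in[n]^S$, let
\[
a_S(\bk)=\sum_{\bi\in I_n^m:\ (i_l)_{l\in S}=\bk}a(\bi),\qquad s_n^2=\sum_{S\neq\emptyset}\sum_{\bk\in[n]^S}a_S(\bk)^2 .
\]
Fixing one $l\in S$ and grouping the $\bk$ by the value of $k_l$ gives $\sum_\bk a_S(\bk)^2\le\sum_ir_i^2$. Hence
\begin{equation}\label{eq:sr}
s_n\le C\|r\|_2\le Cn^{1/2-1/q}\|r\|_q,\qquad q\in[2,\infty].
\end{equation}
The kernel enters through the probability measure $\mu_n=\{\bar P^m+E(\hat P^m)\}/2$ on $\mathcal X^m$. For the bootstrap results we assume $h\in L^2(\mu_n)$, and we set
\[
\gamma_n=s_n\inf_{K>0}\Big[\frac K{\sqrt n}+\Big\{\int h^2\ind(|h|>K)\,d\mu_n\Big\}^{1/2}\Big].
\]
Thus $\gamma_n\le s_n\|h\|_\infty/\sqrt n$, and $\gamma_n\le2s_nn^{1/q-1/2}\|h\|_{L^q(\mu_n)}$ for $q\ge2$. If $h^2$ is uniformly integrable under $\mu_n$, then $\gamma_n=o(s_n)$.

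\begin{theorem}[What Efron's bootstrap estimates]\label{thm:main}
For all $n\ge m$, all weights, all laws $P_1,\ldots,P_n$ and all $h\in L^2(\mu_n)$,
\begin{align}
E|\sigma_n^*-\bar\sigma_n|&\le C\gamma_n,\label{eq:main1}\\
E\,d_W(\cL_n^*,\bar\cL_n)&\le C\{\gamma_n(\bar\sigma_n+\gamma_n)\}^{1/2}.\label{eq:main2}
\end{align}
\end{theorem}

The proof does not linearize $U_n$. It shows that $Q\mapsto\cL(Q)$, tested against smooth functions, has first and second derivatives bounded independently of $n$. It then moves from $\bar P$ to $\hat P$ along a martingale. The triangle inequality turns the theorem into a criterion.

\begin{corollary}[Necessary and sufficient conditions, general case]\label{cor:gen}
Assume $\gamma_n=o(\sigma_n)$. Then $\sigma_n^*/\sigma_n\toP1$ if and only if $\bar\sigma_n/\sigma_n\to1$. When this holds, $d_W(\cL_n^*,\cL_n)=o_P(\sigma_n)$ if and only if $d_W(\bar\cL_n,\cL_n)=o(\sigma_n)$. In particular, for i.i.d.\ data the bootstrap is consistent in both senses.
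\end{corollary}

The corollary covers non-Gaussian limits, sparse weights, dominant observations, and degenerate kernels whose weights have small marginal sums. The next result shows that the bounds and the assumption are sharp.

\begin{proposition}[Sharpness]\label{prop:sharp}
\begin{enumerate}
\item[(i)] Let the $X_i$ be i.i.d.\ Bernoulli$(p_n)$ with $p_n\le1/4$ and $np_n\to\infty$. Let $U_n=X_1+\cdots+X_k$ with $k=\lceil(n/p_n)^{1/2}\rceil$. Then $\bar\sigma_n/\gamma_n\asymp(np_n)^{1/2}$, and in each of \eqref{eq:main1} and \eqref{eq:main2} the two sides have the same order.
\item[(ii)] Let $m=2$ and $h(x,y)=xy$, and let the $X_i$ be i.i.d.\ uniform on $\{-1,1\}$. For every sequence of nonzero symmetric weight arrays, $\sigma_n^*/\sigma_n\toP1$ if and only if $\gamma_n=o(\sigma_n)$.
\end{enumerate}
\end{proposition}

One always has $\bar\sigma_n\le C\sqrt n\,\gamma_n$, by Lemma \ref{lem:struct}(i). So part (i) covers every order at which $\bar\sigma_n/\gamma_n$ can diverge.

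In the setting of \citet{hq} the criterion reduces to one number. Let $D_n$ be the least constant such that, for all $\bj\in[n]^m$, repeated entries included,
\begin{equation}\label{eq:D}
E\{h(X_\bj)^2\}\le D_n^2\qquad\text{and}\qquad\int h^2\,dP_{j_1}\cdots dP_{j_m}\le D_n^2 .
\end{equation}

\begin{theorem}[Necessary and sufficient condition, Gaussian case]\label{thm:iff}
Assume that for some $q\in[2,\infty]$,
\begin{equation}\label{eq:lambda}
\lambda_n:=M_q\|r\|_q+D_ns_n/\sqrt n=o(\sigma_n).
\end{equation}
Then the following are equivalent:
\[
{\rm(i)}\ \ \bar\sigma_n/\sigma_n\to1;\qquad{\rm(ii)}\ \ \sigma_n^*/\sigma_n\toP1;\qquad{\rm(iii)}\ \ d_K(\cL_n^*,\cL_n)\toP0 .
\]
Moreover, for every bounded kernel and without \eqref{eq:lambda},
\begin{equation}\label{eq:BE}
E\,d_K(\cL_n^*,\cL_n)\le C\big(|\bar\sigma_n/\sigma_n-1|+\|h\|_\infty\|r\|_\infty/\sigma_n\big).
\end{equation}
\end{theorem}

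\begin{remark}
The hypotheses of the variance theorem of \citet{hq} imply \eqref{eq:lambda} with $q=3$. The first term is handled in Remark \ref{rem:clt}. For the second, they assume $\max_\bj E\{h(X_\bj)^2\}=O(1)$, and their last homogeneity condition contains $n^{-2}\sigma_n^{-2}A_{2,1}(n)\to0$, that is, $\|r\|_2/\sqrt n=o(\sigma_n)$.

The second inequality in \eqref{eq:D} can always be arranged. Replace $X_j$ by $(j,\omega_j,X_j)$, with independent uniform $\omega_j$, and set the kernel to zero when two arguments agree in the first coordinate but not in the second. This changes neither $U_n$ nor its bootstrap version, and the integrals with a repeated index vanish. Hence (ii) and (iii) are equivalent under their hypotheses, which answers their question.
\end{remark}

\begin{remark}
For the sample mean, $\bar\sigma_n^2-\sigma_n^2=n^{-2}\sum_i(EX_i-EU_n)^2$, so (i) is a condition on the spread of the means, as in \citet{liu}. In \eqref{eq:lambda}, $o$ cannot be replaced by $O$ for any $q$. Indeed, let $U_n=\sum_iX_i$ with i.i.d.\ Bernoulli$(1/n)$ data. Then $M_q\|r\|_q=1$, $\lambda_n\to1$ and $\bar\sigma_n=\sigma_n\to1$, but both $U_n$ and $\sigma_n^{*2}$ have Poisson limits.
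\end{remark}

When (i) fails, the bootstrap can overstate or understate the variance; see Example \ref{ex:under}. We therefore consider an estimator that overwrites one observation at a time. Let $U_n^{i\leftarrow j}$ be the value of \eqref{eq:U} after $X_i$ is replaced by $X_j$. Let $(p_{ij})$ be a doubly stochastic matrix with zero diagonal, for instance an average over nearby indices, and define
\[
\hat V_n=\sum_{i=1}^n\Big(U_n-\sum_{j=1}^np_{ij}U_n^{i\leftarrow j}\Big)^2 .
\]
Let $g_i(x)$ be the expectation of $U_n-EU_n$ with $X_i$ fixed at $x$. Put $r_{ii}=0$, $r_{ik}=\sum_{\bi\ni i,k}|a(\bi)|$ for $i\ne k$, and
\[
\rho_n^2=\sum_{i,k}r_{ik}^2,\qquad B_n=\sum_iE\Big\{\sum_jp_{ij}g_i(X_j)\Big\}^2 .
\]

\begin{theorem}[Inference under arbitrary heterogeneity]\label{thm:jack}
If $|h|\le1$, then
\[
E\hat V_n\ge\sigma_n^2,\qquad\var(\hat V_n)\le C\|r\|_\infty^2E\hat V_n,\qquad\big|(E\hat V_n)^{1/2}-(\sigma_n^2+B_n)^{1/2}\big|\le C\rho_n .
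\]
Consequently, if $\|r\|_\infty=o(\sigma_n)$, then for every $z>0$,
\[
\liminf_{n\to\infty}P\big(|U_n-EU_n|\le z\hat V_n^{1/2}\big)\ge2\Phi(z)-1 .
\]
If also $\rho_n=o(\sigma_n)$, then $\hat V_n/\sigma_n^2\toP1$ if and only if $B_n=o(\sigma_n^2)$.
\end{theorem}

\section{Application}\label{sec:app}

Let $U_n$ be either statistic in \eqref{eq:rank}. We assume only that each $X_i$ has a continuous distribution function $F_i$, and we put $\bar F=n^{-1}\sum_iF_i$. Write $\kappa_n=\|r\|_\infty$, and define a constant $c$ as follows:
\[
\text{Kendall: }\ \kappa_n=\frac1n,\ \ c=\frac1{36};\qquad\quad
\text{AP: }\ \kappa_n=\frac1{n-1}\sum_{k=1}^{n-1}\frac1k\asymp\frac{\log n}n,\ \ c=\frac1{12}.
\]

\begin{theorem}[Normality and bootstrap for $U_n^{\rm Ken}$ and $U_n^{\rm AP}$]\label{thm:rank}
\begin{enumerate}
\item[(i)] We have $d_K\{\cL_n,N(0,\sigma_n^2)\}\le C\kappa_n/\sigma_n$.
\item[(ii)] Each of $\sigma_n^*/\sigma_n\toP1$ and $d_K(\cL_n^*,\cL_n)\toP0$ is equivalent to $n\sigma_n^2\to c$.
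\item[(iii)] If $n^{-1}\sum_i\|F_i-\bar F\|_\infty\to0$, then $n\sigma_n^2\to c$.
\end{enumerate}
\end{theorem}

By (i), the number of inversions of $(X_1,\ldots,X_n)$ is asymptotically normal as soon as its variance divided by $n^2$ diverges. The threshold in \citet{hq} is $n^{8/3}$, as it is in \citet{bcd} for the Luce model, where the $X_i$ are exponential. Part (iii) needs only closeness on average, with no rate. For bootstrap consistency, Han and Qian require all $P(X_i>X_j)$ to lie within $O(n^{-1/6})$ of a constant, up to a logarithm for AP.

\begin{example}
The threshold $\kappa_n=o(\sigma_n)$ is optimal for both statistics. Let $X_i$ be uniform on $(i,i+1)$ for $i\ge2$, and let $X_1$ be uniform on $(0,1)\cup(n+1,n+2)$. Then $U_n/\kappa_n$ is Bernoulli$(1/2)$, so $\sigma_n=\kappa_n/2$ and normality fails.
\end{example}

\begin{example}\label{ex:under}
The bootstrap can undercover even when all means are equal. Let $n$ be even. Take the first $n/2$ observations uniform on $(-2,-1)\cup(2,3)$ and the others uniform on $(0,1)$. The inversions within each half have variance $\sim(n/2)^3/36$. Those across the halves number $n/2$ times a Binomial$(n/2,1/2)$ variable. The three counts are independent, so $n\var(U_n^{\rm Ken})\to11/288$, whereas $c=8/288$. A nominal $95\%$ bootstrap interval has limiting coverage of about $90.5\%$.
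\end{example}

For these statistics a version of $\hat V_n$ without tuning parameters is available. With indices taken modulo $n$ in the first sum, let
\[
\hat\sigma_n^2=\frac12\sum_{i=1}^n\big(U_n-U_n^{i\leftarrow i+1}\big)^2,\qquad\Lambda_n=\sup_x\sum_{i=1}^{n-1}|F_{i+1}(x)-F_i(x)| .
\]

\begin{theorem}[Confidence intervals for $U_n^{\rm Ken}$ and $U_n^{\rm AP}$]\label{thm:ci}
Assume $\kappa_n=o(\sigma_n)$. Then $\hat\sigma_n/\sigma_n\ge1-o_P(1)$. If also $\Lambda_n\kappa_n^2=o(\sigma_n^2)$, then $\hat\sigma_n/\sigma_n\toP1$ and $(U_n-EU_n)/\hat\sigma_n\stackrel d\to N(0,1)$.
\end{theorem}

If the $X_i$ are stochastically monotone in $i$, then $\Lambda_n\le1$ and the second assumption follows from the first. This includes every location model with ordered locations. In such models the intervals $U_n\pm z\hat\sigma_n$ are asymptotically exact on the whole range $\kappa_n=o(\sigma_n)$.

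\section{Discussion}\label{sec:disc}

Theorem \ref{thm:main} separates the bootstrap error into a sampling part, bounded optimally here, and the deterministic discrepancy between $\bar\cL_n$ and $\cL_n$. Heterogeneity can obstruct the bootstrap only through the second part once $\gamma_n=o(\sigma_n)$.

Some questions remain. The assumptions $\gamma_n=o(\sigma_n)$ and $\kappa_n=o(\sigma_n)$ cannot be weakened in general, but they are not necessary for every individual array. Outside the Gaussian case our results are in Wasserstein distance, and Kolmogorov distance would need anti-concentration. Theorem \ref{thm:jack} is proved for bounded kernels only, and dependent data are not treated.

\appendix

\section{Proofs of main results}

The supporting lemmas stated in this section are proved in Appendix \ref{app:B}. Three auxiliary lemmas are in Appendix \ref{app:C}.

For a function $F$ of $n$ independent variables, let $E_i$ denote integration over the $i$-th variable. The Hoeffding decomposition is $F=\sum_{A\subseteq[n]}F_A$, where
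\[
F_A=\prod_{i\in A}(I-E_i)\prod_{i\notin A}E_i\,F .
\]
For bounded $F$ these identities hold pointwise. The component $F_A$ is the unique term that depends only on the variables in $A$ and satisfies $E_iF_A=0$ for all $i\in A$. Distinct components are orthogonal. We say that $F$ has degree at most $m$ if $F_A=0$ for $|A|>m$, and we write $\|F\|_*^2=\sum_A\|F_A\|_\infty^2\ge\|F\|_2^2$.

We use the Efron--Stein inequality in the form
\[
\var(F)\le\sum_kE(F-E_kF)^2=\sum_kE(F-F^{(k)})_+^2,
\]
where $F^{(k)}$ is $F$ with the $k$-th variable redrawn independently \citep[Theorem 3.1]{blm}. Finally, $U[f]$ denotes \eqref{eq:U} with kernel $f$, viewed as a function on $\mathcal X^n$.

\subsection{Proof of Theorem \ref{thm:clt}}

\begin{lemma}\label{lem:stein}
Let $T=\sum_{\bi\in I_n^m}f_\bi(X_\bi)$, where $\sum_{\bi\ni i}\|f_\bi\|_\infty\le\eta$ for every $i$. Let $\sigma^2=\var(T)$. Then the law of $T-ET$ is within $C\eta$ of $N(0,\sigma^2)$ in $d_W$, and within $C\eta/\sigma$ in $d_K$.
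\end{lemma}

For $q=\infty$, apply the lemma with $f_\bi=a(\bi)h\ind(|h|\le M_\infty)$.

Let $q<\infty$ and $\eta=M_q\|r\|_q$, which we may assume positive. For $a(\bi)\ne0$, put $r_\bi=\max_lr_{i_l}$ and split $h=h'_\bi+h''_\bi$ with $h'_\bi=h\ind(|h|\le\eta/r_\bi)$. Write $U_n=T'+T''$ accordingly. Lemma \ref{lem:stein} applies to $T'$, because $\sum_{\bi\ni i}|a(\bi)|\eta/r_\bi\le\eta$.

In $T''$, terms with disjoint indices are independent, and $\|h''_\bi(X_\bi)\|_2^2\le M_q^q(r_\bi/\eta)^{q-2}$. By Cauchy--Schwarz,
\begin{align*}
\var(T'')&\le\sum_i\Big\{\sum_{\bi\ni i}|a(\bi)|\,\|h''_\bi(X_\bi)\|_2\Big\}^2\le\sum_ir_i\sum_{\bi\ni i}|a(\bi)|\,\|h''_\bi(X_\bi)\|_2^2\\
&\le mM_q^q\eta^{2-q}\sum_\bi|a(\bi)|r_\bi^{q-1}\le mM_q^q\eta^{2-q}\sum_ir_i^q=m\eta^2 .
\end{align*}
Dropping $T''$ therefore changes the standard deviation, and the centered law in $d_W$, by at most $\sqrt m\,\eta$. Since $d_W\{N(0,u^2),N(0,v^2)\}\le|u-v|$, the theorem follows. \qed

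\subsection{Proof of Theorem \ref{thm:main}}

Until Step 4 we assume $s_n=1$ and $|h|\le1$. Put
\[
\tau=\bar\sigma_n+n^{-1/2},\qquad\epsilon=\tfrac14(\tau/\sqrt n)^{1/2}\le\tau/4 .
\]
Let $T=U[h]$. We write $E_Q$ for expectation when the argument of $T$ has law $Q^n$, and $W=T-E_QT$. For a function $F$ on $\mathcal X^n$, let $F^{i\to x}$ be $F$ with its $i$-th argument fixed at $x$. Define
\[
\Delta_i^xF=F^{i\to x}-F,\qquad\cD^x=\sum_{i=1}^n\Delta_i^x,\qquad V_Q(x)=\sum_{i=1}^nE_Q(\Delta_i^xT)^2 .
\]
For $\phi\in C^4(\mathbb R)$, put $R(w,d)=\phi(w+d)-\phi(w)-\phi'(w)d$ and
\[
\Psi_\phi(Q)=E_Q\phi(W),\qquad\psi_{\phi,Q}(x)=\cov_Q\{\phi'(W),\cD^xT\}+\sum_{i=1}^nE_QR(W,\Delta_i^xT).
\]
Both are linear in $\phi$. A \emph{segment} is a family of probability measures $Q^{(u)}=Q+u\nu$, $u\in[0,1]$.

\begin{lemma}\label{lem:V}
We have $\int V_Q\,dQ\le2m\sigma(Q)^2$. Each of $\sigma(Q)^2$ and $V_Q(x)$ has the form $\int K\,dQ^{3m}$, with a function $K$ that does not depend on $Q$ and satisfies $|K|\le C$.
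\end{lemma}

\begin{lemma}[First derivative]\label{lem:d1}
Along any segment, $\frac d{du}\Psi_\phi(Q^{(u)})=\int\psi_{\phi,Q^{(u)}}\,d\nu$. Moreover, with $f_\phi(w)=\int_0^w|\phi''|$,
\[
\int\psi_{\phi,Q}^2\,dQ\le CE_Q\{f_\phi(W)^2\}.
\]
\end{lemma}

\begin{lemma}[Second derivative]\label{lem:d2}
Suppose that
\begin{equation}\label{eq:L}
\|\phi^{(k)}\|_\infty\le L\epsilon^{2-k},\qquad k=2,3,4 .
\end{equation}
Then, along any segment,
\[
\Big|\frac d{du}\psi_{\phi,Q^{(u)}}(x)\Big|\le CL\int\big[1+\epsilon^{-2}\{V_{Q^{(u)}}(x)+V_{Q^{(u)}}(x')\}\big]\,d|\nu|(x').
\]
\end{lemma}

\medskip\noindent\textbf{Step 1: interpolation.}
Let $\pi$ be a uniform random permutation of $[n]$, independent of the data. Put $\tilde X_j=X_{\pi(j)}$, $\cF_j=\sigma(\pi,\tilde X_1,\ldots,\tilde X_j)$ and
\[
Q_j=\frac1n\Big(\sum_{k\le j}\delta_{\tilde X_k}+\sum_{k>j}P_{\pi(k)}\Big).
\]
Then $Q_0=\bar P$ and $Q_n=\hat P$. Let $Q_j^\circ=Q_{j-1}$ for $j\le n/2$ and $Q_j^\circ=Q_j$ for $j>n/2$. Set $\theta_j=\psi_{\phi,Q_j^\circ}(\tilde X_j)$, and define $\rem(\phi)$ by
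\begin{equation}\label{eq:dec}
\Psi_\phi(\hat P)-\Psi_\phi(\bar P)=\mar(\phi)+\rem(\phi),\qquad\mar(\phi)=\frac1n\sum_{j=1}^n\{\theta_j-E(\theta_j\mid\cF_{j-1})\}.
\end{equation}

Consider the segment from $Q_{j-1}$ to $Q_j$, whose direction is $\nu=(\delta_{\tilde X_j}-P_{\pi(j)})/n$. By Lemma \ref{lem:V}, $V_Q(x)$ varies by at most $C/n$ along it. Put
\[
\Theta_j=1+\epsilon^{-2}\Big\{\frac1n+V_{Q_{j-1}}(\tilde X_j)+\int V_{Q_{j-1}}\,dP_{\pi(j)}\Big\},\qquad\theta_j'=\psi_{\phi,Q_{j-1}}(\tilde X_j).
\]
Under \eqref{eq:L}, Lemmas \ref{lem:d1} and \ref{lem:d2} give
\[
\Big|\Psi_\phi(Q_j)-\Psi_\phi(Q_{j-1})-\frac{\theta_j'-E(\theta_j'\mid\cF_{j-1})}n\Big|\le\frac{CL\Theta_j}{n^2},\qquad|\theta_j-\theta_j'|\le\frac{CL\Theta_j}n .
\]
Also $E(\Theta_j\mid\cF_{j-1})\le2\Theta_j$. Hence $|\rem(\phi)|\le L\Theta$, where $\Theta=Cn^{-2}\sum_j\Theta_j$ does not depend on $\phi$.

Given $\pi$, the measure $Q_j$ is an average of $n$ independent random probability measures with means $P_1,\ldots,P_n$. Expand $Q_j^{3m}$ into $n^{3m}$ products. Those without a repeated index have the same mean as the corresponding products in $\bar P^{3m}$, and the others form a fraction at most $C/n$. By Lemma \ref{lem:V},
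\[
E\{\sigma(Q_j)^2\}\le\bar\sigma_n^2+C/n\le C\tau^2,\qquad E\{V_{Q_j}(x)\mid\pi\}\le V_{\bar P}(x)+C/n .
\]
Given $\pi$, the variable $\tilde X_j$ is independent of $Q_{j-1}$ and has law $P_{\pi(j)}$. Since $\pi(j)$ is uniform,
\[
E\,V_{Q_{j-1}}(\tilde X_j)=E\int V_{Q_{j-1}}\,dP_{\pi(j)}\le\int V_{\bar P}\,d\bar P+C/n\le C\tau^2 .
\]
We conclude that, for every $\phi$ satisfying \eqref{eq:L},
\begin{equation}\label{eq:rem}
|\rem(\phi)|\le L\Theta,\qquad E\Theta\le Cn^{-1}(1+\tau^2/\epsilon^2)\le C\tau/\sqrt n .
\end{equation}

\medskip\noindent\textbf{Step 2: the martingale.}
For $j\le n/2$, condition on $(\pi(k),\tilde X_k)_{k<j}$. This determines $Q_{j-1}$, and $\tilde X_j$ has conditional law $(n-j+1)^{-1}\sum_{k\ge j}P_{\pi(k)}\le2Q_{j-1}$. For $j>n/2$, condition on the data and the unordered set $\{\pi(1),\ldots,\pi(j)\}$. This determines $Q_j$, and $\tilde X_j$ has conditional law $j^{-1}\sum_{k\le j}\delta_{\tilde X_k}\le2Q_j$.

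In both cases $E\theta_j^2\le2E\int\psi_{\phi,Q_j^\circ}^2\,dQ_j^\circ$. Orthogonality of martingale differences and Lemma \ref{lem:d1} now give
\begin{equation}\label{eq:mar}
E|\mar(\phi)|\le\frac C{\sqrt n}\max_{0\le j\le n}\big[E\,E_{Q_j}\{f_\phi(W)^2\}\big]^{1/2}.
\end{equation}

\medskip\noindent\textbf{Step 3: test functions.}
Take $\phi(w)=w^2$ in \eqref{eq:dec}--\eqref{eq:mar}. We get $E|\sigma_n^{*2}-\bar\sigma_n^2|\le C\tau/\sqrt n$. If $\bar\sigma_n\ge n^{-1/2}$, use $|\sigma_n^*-\bar\sigma_n|\le|\sigma_n^{*2}-\bar\sigma_n^2|/\bar\sigma_n$. Otherwise use $|\sigma_n^*-\bar\sigma_n|\le|\sigma_n^{*2}-\bar\sigma_n^2|^{1/2}$. Either way,
\begin{equation}\label{eq:b1}
E|\sigma_n^*-\bar\sigma_n|\le C/\sqrt n .
\end{equation}

Next, fix a smooth distribution function $G$ with $G(-1)=0$ and $G(1)=1$. For $t\in\mathbb R$ put
\[
\epsilon_t=\epsilon(1+|t|/\tau),\qquad\phi_t(w)=G\{(w-t)/\epsilon_t\}.
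\]
If $|w-t|>\epsilon_t$, then $\phi_t(w)=\ind(w>t)$ and all derivatives of $\phi_t$ vanish at $w$. If $|w-t|\le\epsilon_t$, then $\frac45\epsilon_w\le\epsilon_t\le\frac43\epsilon_w$, because $t\mapsto\epsilon_t$ is $\frac14$-Lipschitz. Therefore
\[
\int|\phi_t(w)-\ind(w>t)|\,dt\le3\epsilon_w,\qquad\int|\phi_t^{(k)}(w)|\,dt\le C\epsilon^{1-k}\quad(k=2,3,4).
\]
The first bound and \eqref{eq:b1} yield
\[
E\,d_W(\cL_n^*,\bar\cL_n)\le C\epsilon+E\int|\rem(\phi_t)|\,dt+\int E|\mar(\phi_t)|\,dt .
\]

For a measurable $b:\mathbb R\to[-1,1]$ with bounded support, $\phi=\int b(t)\phi_t\,dt$ satisfies \eqref{eq:L} with $L=C/\epsilon$, and $\rem(\phi)=\int b(t)\rem(\phi_t)\,dt$. Take the supremum over $b$ in \eqref{eq:rem}. This gives $\int|\rem(\phi_t)|\,dt\le C\Theta/\epsilon$, whose expectation is at most $C\epsilon$.

For the martingale, note that $|f_{\phi_t}|\le C/\epsilon_t$. If $|t|\ge\tau$, then $\epsilon_t\le|t|/2$, so $f_{\phi_t}(w)=0$ for $|w|\le|t|/2$. By \eqref{eq:mar}, Chebyshev's inequality and $E\{\sigma(Q_j)^2\}\le C\tau^2$,
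\[
\int E|\mar(\phi_t)|\,dt\le\frac C{\sqrt n}\int\frac{\min(1,\tau/|t|)}{\epsilon(1+|t|/\tau)}\,dt\le\frac{C\tau}{\epsilon\sqrt n}\le C\epsilon .
\]
Hence
\begin{equation}\label{eq:b2}
E\,d_W(\cL_n^*,\bar\cL_n)\le C\{n^{-1/2}(\bar\sigma_n+n^{-1/2})\}^{1/2}.
\end{equation}

\medskip\noindent\textbf{Step 4: truncation.}
Now let $a$ and $h$ be general, with $s_n>0$. Fix $K>0$, put $h'=h\ind(|h|\le K)$ and $h''=h-h'$, and let $\gamma=s_n\{K/\sqrt n+\|h''\|_{L^2(\mu_n)}\}$. Let $\sigma''(Q)$ be the standard deviation of $U[h'']$ under $Q^n$.

Replacing $h$ by $h'$ changes $\sigma(Q)$, and $\cL(Q)$ in $d_W$, by at most $\sigma''(Q)$. By Lemma \ref{lem:struct}(i), $\sigma''(\bar P)+E\sigma''(\hat P)\le C\gamma$. Apply \eqref{eq:b1} and \eqref{eq:b2} to the weights $a/s_n$ and the kernel $h'/K$, and rescale. This proves \eqref{eq:main1} and \eqref{eq:main2} with $\gamma$ in place of $\gamma_n$. Take the infimum over $K$. \qed

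\subsection{Proof of Proposition \ref{prop:sharp}}

(i) Write $p=p_n$. For large $n$ we have $k\le n$, $\gamma_n=(k/n)^{1/2}$ and $\bar\sigma_n^2=kp(1-p)$. So $\gamma_n\bar\sigma_n\asymp1$ and $\bar\sigma_n/\gamma_n\asymp(np)^{1/2}$. Let $\hat p$ be the sample mean. Then $\hat p/p\toP1$, and $Z_n=(\hat p-p)\{p(1-p)/n\}^{-1/2}$ is asymptotically $N(0,1)$. Since $\sigma_n^{*2}=k\hat p(1-\hat p)$,
\[
\sigma_n^*-\bar\sigma_n=\frac{k(\hat p-p)(1-\hat p-p)}{\sigma_n^*+\bar\sigma_n}=\gamma_nZ_n\{1/2-p+o_P(1)\}.
\]
This gives the lower bound matching \eqref{eq:main1}.

The laws $\cL_n^*$ and $\bar\cL_n$ are supported on $\mathbb Z-k\hat p$ and $\mathbb Z-kp$. So $d_W(\cL_n^*,\bar\cL_n)$ is at least the distance from $k(\hat p-p)=\gamma_n\bar\sigma_nZ_n$ to $\mathbb Z$. Its expectation is bounded away from zero, which matches \eqref{eq:main2}.

(ii) Put $\alpha=\sum_i\{\sum_ja(i,j)\}^2$ and $\beta=\sum_{i\ne j}a(i,j)^2$. Then $\gamma_n^2=(2\alpha+\beta)/n$ and $\sigma_n^2=2\beta$. Let $\bar X$ be the sample mean and $v=1-\bar X^2$. Centering the bootstrap draws at $\bar X$ gives $\sigma_n^{*2}=4\alpha v\bar X^2+2\beta v^2$, so
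\[
\sigma_n^{*2}/\sigma_n^2=v^2+2v\,(n\bar X^2)\,\alpha/(n\beta).
\]
Here $v\toP1$ and $n\bar X^2\stackrel d\to\chi_1^2$. The ratio tends to one in probability exactly when $\alpha=o(n\beta)$, that is, when $\gamma_n=o(\sigma_n)$. \qed

\subsection{Proof of Theorem \ref{thm:iff}}

The measure $\mu_n$ is an average over $\bj\in[n]^m$, and a fraction at most $m^2/n$ of these tuples have a repeated entry. With $K=n^{1/q}M_q$ we obtain
\[
\int h^2\ind(|h|>K)\,d\mu_n\le M_q^2n^{2/q-1}+m^2D_n^2/n .
\]
By \eqref{eq:sr}, $\gamma_n\le C\lambda_n$. Corollary \ref{cor:gen} shows that (i) and (ii) are equivalent.

Realize a draw from $\bar P$ as a uniform label $J\in[n]$ followed by a draw from $P_J$. On labelled points, split $h=h'+h''$, where $h'$ equals $h$ if the $m$ labels are distinct and is zero otherwise. Then $h'$ has $L^q$ norm at most $M_q$, and $h''$ has $L^2$ norm at most $mD_n/\sqrt n$. Apply Theorem \ref{thm:clt} to $U[h']$ and Lemma \ref{lem:struct}(i) to $U[h'']$. This gives $d_W\{\bar\cL_n,N(0,\bar\sigma_n^2)\}\le C\lambda_n$. With $t_n=\max(\sigma_n,\bar\sigma_n)$, Theorems \ref{thm:clt} and \ref{thm:main} yield
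\[
d_W\{\cL_n^*,N(0,\bar\sigma_n^2)\}=o_P(t_n),\qquad d_W\{\cL_n,N(0,\sigma_n^2)\}=o(\sigma_n).
\]
Under (i), both laws rescaled by $\sigma_n$ approach $N(0,1)$. As $\Phi$ is continuous, (iii) follows.

Conversely, assume (iii). For each $n$ choose a realization of the data so that $d_K(\cL_n^*,\cL_n)\to0$ and the $o_P(t_n)$ term is $o(t_n)$. Consider any subsequence along which $(\sigma_n,\bar\sigma_n)/t_n\to(b,\bar b)$. The laws rescaled by $t_n$ converge weakly to $N(0,b^2)$ and $N(0,\bar b^2)$, and these limits must coincide. Since $\max(b,\bar b)=1$, we get $b=\bar b=1$. This proves (i).

For \eqref{eq:BE}, suppose first that $|\sigma_n^*/\sigma_n-1|\le1/2$. Apply Theorem \ref{thm:clt} to $\cL_n$ and, conditionally on the data, to $\cL_n^*$, and compare the two Gaussian laws. This gives
\[
d_K(\cL_n^*,\cL_n)\le C\big(|\sigma_n^*/\sigma_n-1|+\|h\|_\infty\|r\|_\infty/\sigma_n\big).
\]
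Otherwise this inequality is trivial. Take expectations, and use \eqref{eq:main1} with $\gamma_n\le C\|h\|_\infty\|r\|_\infty$. \qed

\subsection{Proof of Theorem \ref{thm:jack}}

Write $\hat V_n=\sum_i\xi_i^2$ with $\xi_i=U_n-\sum_jp_{ij}U_n^{i\leftarrow j}$. The subtracted term does not depend on $X_i$. Hence $E\xi_i^2\ge E(U_n-E_iU_n)^2$, and the Efron--Stein inequality gives $E\hat V_n\ge\sigma_n^2$.

Let $H_i(x,x';X_{-i})=U_n^{i\to x}-U_n^{i\to x'}$, where $X_{-i}$ is the sample without $X_i$. Then $\xi_i=\sum_jp_{ij}H_i(X_i,X_j;X_{-i})$. Changing $x$ or $x'$ moves $H_i$ by at most $2r_i$, and changing the entry $X_k$ of $X_{-i}$ moves it by at most $4r_{ik}$. So Lemma \ref{lem:schur} applies with $c_{ii}=2r_i$ and $c_{ik}=4r_{ik}+2r_ip_{ik}$ for $k\ne i$. The row and column sums are at most $4m\|r\|_\infty$, which proves the variance bound.

For $j\ne i$, put $e_{ij}=H_i(X_i,X_j;X_{-i})-g_i(X_i)+g_i(X_j)$. Replace the entry $X_j$ of $X_{-i}$ by an independent copy, at a cost of at most $4r_{ij}$. Given $(X_i,X_j)$, the resulting variable is centered, and by Efron--Stein its variance is at most $C\sum_kr_{ik}^2$. Thus $\sum_i\|\sum_jp_{ij}e_{ij}\|_2^2\le C\rho_n^2$. By independence and $Eg_i(X_i)=0$,
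\[
\sum_iE\Big\{g_i(X_i)-\sum_jp_{ij}g_i(X_j)\Big\}^2=\sum_iEg_i(X_i)^2+B_n .
\]
Finally, $|(I-E_i)(I-E_k)U_n|\le4r_{ik}$ for $i\ne k$, so
\begin{equation}\label{eq:proj}
0\le\sigma_n^2-\sum_iEg_i(X_i)^2\le\sum_{i<k}\|(I-E_i)(I-E_k)U_n\|_2^2\le C\rho_n^2 .
\end{equation}
Minkowski's inequality gives the third bound.

If $\|r\|_\infty=o(\sigma_n)$, the first two bounds imply $\hat V_n/E\hat V_n\toP1$. The remaining claims follow from this, the first and third bounds, and Theorem \ref{thm:clt}. \qed

\subsection{Proof of Theorem \ref{thm:rank}}

For $i\ne k$, the weight $r_{ik}$ equals $1/\{n(n-1)\}$ for Kendall and $1/[(n-1)\{\max(i,k)-1\}]$ for AP. Put $\ell_i=1+\log(n/i)$, so that $\sum_i\ell_i^4\le Cn$. Direct summation gives, in both cases,
\begin{equation}\label{eq:w}
r_{ik}\le\frac C{n\max(i,k)},\qquad r_i\le\frac{C\ell_i}n,\qquad\rho_n^2\le2\kappa_n^2,\qquad\sum_k\max_ir_{ik}\le2\kappa_n .
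\end{equation}
Up to an additive constant,
\begin{equation}\label{eq:g}
g_i=\sum_k\sgn(k-i)\,r_{ik}F_k .
\end{equation}

Part (i) is Theorem \ref{thm:clt}.

(ii) For i.i.d.\ continuous data, the counts $\sum_{j<i}\ind(X_j>X_i)$ are independent and uniform on $\{0,\ldots,i-1\}$. Since $\bar F$ is continuous, $\bar\sigma_n^2=\sum_{i\ge2}r_{1i}^2(i^2-1)/12\sim c/n$. By \eqref{eq:sr} and \eqref{eq:w}, $\gamma_n\le C/n$. Theorem \ref{thm:main}, together with (i) applied to $\bar\cL_n$, shows that
\[
n\sigma_n^{*2}\toP c,\qquad d_K\{\cL_n^*,N(0,c/n)\}\toP0,
\]
whatever the $F_i$. This settles the variance statement. With (i), it also shows that $n\sigma_n^2\to c$ implies $d_K(\cL_n^*,\cL_n)\toP0$.

Conversely, $d_K(\cL_n^*,\cL_n)\toP0$ implies $\sqrt n(U_n-EU_n)\stackrel d\to N(0,c)$. Fatou's lemma gives $\liminf n\sigma_n^2\ge c$. By (i), $(U_n-EU_n)/\sigma_n\stackrel d\to N(0,1)$, and comparing the two limits gives $n\sigma_n^2\to c$.

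(iii) Put $d_i=\|F_i-\bar F\|_\infty\le1$ and $b_i=\sum_k\sgn(k-i)r_{ik}$. By \eqref{eq:g}, $g_i(X_i)$ differs from $b_iF_i(X_i)$ by a constant plus a term bounded by $r_id_i+\sum_kr_{ik}d_k$. The variable $F_i(X_i)$ is uniform and $|b_i|\le r_i$. So
\[
\sum_i\big|Eg_i(X_i)^2-b_i^2/12\big|\le C\sum_kd_k\Big(r_k^2+\sum_ir_ir_{ik}\Big)\le\frac C{n^2}\sum_kd_k\ell_k^2\le\frac Cn\Big(\frac1n\sum_kd_k\Big)^{1/2}=o(n^{-1}).
\]
Apply \eqref{eq:proj} both to the data and to i.i.d.\ draws from $\bar P$. As $\rho_n^2=o(n^{-1})$, we get $\sigma_n^2=\bar\sigma_n^2+o(n^{-1})$. \qed

\subsection{Proof of Theorem \ref{thm:ci}}

We have $2\hat\sigma_n^2=\hat V_n$ for the cyclic shift matrix $p_{i,i+1}=1$. With $\beta_i=Eg_i(X_{i+1})$,
\[
B_n=\sum_{i<n}\var\{g_i(X_{i+1})\}+\sum_{i<n}\beta_i^2+Eg_n(X_1)^2 .
\]
By \eqref{eq:g}, $|g_i|\le\kappa_n$. For $i<n$, the oscillation of $g_{i+1}-g_i$ is at most
\[
2r_{i,i+1}+\sum_{k\ne i,i+1}|r_{ik}-r_{i+1,k}|\le\frac3{(n-1)i}.
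\]
The squares of these bounds sum to at most $C\kappa_n^2$. So Minkowski's inequality and \eqref{eq:proj} give $[\sum_{i<n}\var\{g_i(X_{i+1})\}]^{1/2}=\sigma_n+O(\kappa_n)$. Theorem \ref{thm:jack} then yields $\hat\sigma_n^2/E\hat\sigma_n^2\toP1$ and
\[
(E\hat\sigma_n^2)^{1/2}=\Big(\sigma_n^2+\frac12\sum_{i<n}\beta_i^2\Big)^{1/2}+O(\kappa_n).
\]
This proves the first claim.

Since $\beta_i=\int g_i\,d(F_{i+1}-F_i)$, integration by parts gives $|\beta_i|\le\sum_kr_{ik}\int|F_{i+1}-F_i|\,dF_k$. By \eqref{eq:w}, $\sum_{i<n}|\beta_i|\le2\Lambda_n\kappa_n$, and hence $\sum_{i<n}\beta_i^2\le2\Lambda_n\kappa_n^2$. The second claim follows from this and Theorem \ref{thm:rank}(i). \qed

\section{Proofs of the supporting lemmas}\label{app:B}

\subsection{Proof of Lemma \ref{lem:stein}}

The case $\sigma=0$ is trivial, so we rescale to $\sigma=1$. Let $W=T-ET$. Since $\|W_A\|_\infty\le2^{|A|}\sum_{\bi\supseteq A}\|f_\bi\|_\infty$, we have $\sum_{A\ni i}\|W_A\|_\infty\le4^m\eta$ for each $i$.

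Let $\Delta_iF$ be the change in $F$ when $X_i$ is replaced by an independent copy $X_i'$. For square integrable $F$ and $F'$,
\begin{equation}\label{eq:dir}
E(\Delta_iF\,\Delta_iF')=2\sum_{A\ni i}E(F_AF'_A).
\end{equation}
Put
\[
G=\sum_{A\ne\emptyset}\frac{W_A}{|A|},\qquad\Gamma=\frac12\sum_i\Delta_iG\,\Delta_iW,\qquad\Gamma_0=\sum_i(\Delta_iW)^2 .
\]
Then $|\Delta_iG|\le C\eta$, $E\Gamma=1$ and $E\Gamma_0\le2m$.

Apply Lemma \ref{lem:schur} to $\xi_i=\Delta_iW$ and to $\xi_i=\Delta_i(W\pm G)$, viewed as functions of the independent pairs $(X_k,X_k')$. We may take $c_{ik}=8\sum_{A\ni i,k}\|W_A\|_\infty$, whose row and column sums are at most $C\eta$. By polarization, $\var(\Gamma)+\var(\Gamma_0)\le C\eta^2$.

For Lipschitz $g$, identity \eqref{eq:dir} gives $E\{Wg(W)\}=\frac12\sum_iE\{\Delta_iG\,\Delta_ig(W)\}$. Therefore
\[
|E\{Wg(W)-g'(W)\}|\le C\eta\|g'\|_\infty+C\eta\sum_iE\Big|\int_0^{\Delta_iW}\{g'(W+u)-g'(W)\}\,du\Big| .
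\]
Let $g$ be the bounded solution of Stein's equation $g'(w)-wg(w)=\varphi(w)-\int\varphi\,d\Phi$. If $\varphi$ is $1$-Lipschitz, then $|g'|\le1$ and $|g''|\le2$. If $\varphi=\ind(\cdot\le z)$, then $|g|\le1$ and $|g'|\le1$. See \citet[Lemmas 2.3 and 2.4]{cgs}.

In the first case the sum is at most $E\Gamma_0$, which proves the bound on $d_W$. In the second case we may assume $\eta\le1$. By Stein's equation, the $i$-th integral is bounded in absolute value by
\[
(|W|+1)(\Delta_iW)^2+\Delta_iW\,\Delta_i\ind(W>z).
\]
The expected sum of the first terms is at most $2\|\Gamma_0\|_2\le C$. By \eqref{eq:dir}, that of the second terms is $2E\{\ind(W>z)\sum_A|A|W_A\}\le2m$. This proves the bound on $d_K$. \qed

\subsection{Proof of Lemma \ref{lem:V}}

In the rest of this appendix, expectations, norms and Hoeffding components are taken under $Q^n$, with $s_n=1$ and $|h|\le1$. For bounded $F$ of degree at most $m$,
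\begin{equation}\label{eq:comp}
\Delta_i^xF=\sum_{A\ni i}\big(F_A^{i\to x}-F_A\big).
\end{equation}
This is the Hoeffding decomposition of $\Delta_i^xF$: the term $F_A^{i\to x}$ is its component on $A\setminus\{i\}$, and $-F_A$ is its component on $A$. Hence
\[
V_Q(x)=\sum_A\sum_{i\in A}\big(\|T_A^{i\to x}\|_2^2+\|T_A\|_2^2\big),\qquad\sigma(Q)^2=\sum_{A\ne\emptyset}\|T_A\|_2^2 .
\]
Integrating over $x$ gives $\int V_Q\,dQ=2\sum_A|A|\,\|T_A\|_2^2\le2m\sigma(Q)^2$.

By Lemma \ref{lem:struct}(ii), each squared norm above is the integral of a product of two copies of $H_A$ over at most $3m$ variables. That product does not depend on $Q$ and is bounded by $C\alpha_A^2$. Since $\sum_A\alpha_A^2=1$, the second claim follows. \qed

\subsection{Proof of Lemma \ref{lem:d1}}

Since $\nu$ has total mass zero, for each fixed bounded $F$ the product rule gives
\begin{equation}\label{eq:prod}
\frac d{du}E_{Q^{(u)}}F=\int E_{Q^{(u)}}(\cD^xF)\,d\nu(x).
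\end{equation}
With the centering constant in $W$ held fixed,
\[
\cD^x\phi(W)=\phi'(W)\cD^xT+\sum_iR(W,\Delta_i^xT).
\]
Differentiating the centering constant contributes $-E\{\phi'(W)\}\int E(\cD^xT)\,d\nu(x)$. Adding the two contributions gives the formula for the derivative.

The entries of each $\bi\in I_n^m$ are distinct, so
\begin{equation}\label{eq:closed}
\cD^xU[f]=U[f^x],\qquad f^x=\sum_{l=1}^m(f^{l\to x}-f),\qquad\|f^x\|_\infty\le2m\|f\|_\infty .
\end{equation}
By Lemma \ref{lem:struct}(i), $\var(\cD^xT)\le C$.

Now write $f=f_\phi$. This function is nondecreasing, and $|\phi'(w)-\phi'(w')|\le|f(w)-f(w')|$. It follows that $\var\{\phi'(W)\}\le\var\{f(W)\}$ and $|R(w,d)|\le d\{f(w+d)-f(w)\}$. Therefore
\[
|\psi_{\phi,Q}(x)|\le C\|f(W)\|_2+\chi(x),\qquad\chi(x)=\sum_iE\{\Delta_i^xW\,\Delta_i^xf(W)\}\ge0 .
\]
It remains to bound $\chi$ in $L^2(Q)$. Let $Y\sim Q^n$ be the argument of $W$. In the $i$-th term of $\int\chi\cdot\chi\,dQ$, the variables $x$ and $Y_i$ are exchangeable. Swapping them in the part that contains $f(W^{i\to x})$ gives
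\[
\int\chi^2\,dQ=E\Big\{f(W)\sum_A\sum_{i\in A}\Xi_{A,i}\Big\},\qquad\Xi_{A,i}=\int\{\chi(Y_i)+\chi(x)\}(W_A-W_A^{i\to x})\,dQ(x).
\]
The variable $\Xi_{A,i}$ depends only on $(Y_k)_{k\in A}$. It satisfies $E_i\Xi_{A,i}=0$ by antisymmetry in $(Y_i,x)$, and $E_k\Xi_{A,i}=0$ for $k\in A\setminus\{i\}$ because $E_kW_A=0$. Terms with different $A$ are thus orthogonal. Also $\|\Xi_{A,i}\|_2\le4\|\chi\|_{L^2(Q)}\|W_A\|_\infty$. Hence
\[
\|\chi\|_{L^2(Q)}^2\le4m\|f(W)\|_2\,\|\chi\|_{L^2(Q)}\,\|W\|_* .
\]
The function $\chi$ is bounded, and $\|W\|_*\le C$ by Lemma \ref{lem:struct}(ii). So $\|\chi\|_{L^2(Q)}\le C\|f(W)\|_2$. \qed

\subsection{Proof of Lemma \ref{lem:d2}}

Fix $u$, write $Q$ for $Q^{(u)}$, and fix $x,x'\in\mathcal X$. Put $L_k=\|\phi^{(k)}\|_\infty$, $v=V_Q(x)^{1/2}$, $v'=V_Q(x')^{1/2}$, and
\[
d_i=\Delta_i^xT,\quad d_k'=\Delta_k^{x'}T,\quad d_{ik}=\Delta_k^{x'}d_i,\quad Z=\cD^xT-E\cD^xT,\quad Z'=\cD^{x'}T-E\cD^{x'}T .
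\]

We first collect moment bounds. By \eqref{eq:comp}, if $F$ has degree at most $m$, then so does $\Delta_i^xF$, and
\begin{equation}\label{eq:star}
\sum_i\|\Delta_i^xF\|_*^2\le2m\|F-EF\|_*^2 .
\end{equation}
By \eqref{eq:closed} and Lemma \ref{lem:struct}(ii), we have $\|F-EF\|_*\le C$ when $F$ is any of $T$, $\cD^xT$, $\cD^{x'}T$ and $\cD^{x'}\cD^xT$. Differences in distinct coordinates commute, while $\Delta_i^{x'}\Delta_i^x=-\Delta_i^{x'}$. So $\cD^{x'}d_i=\Delta_i^x\cD^{x'}T+d_i-d_i'$. Applying \eqref{eq:star}, twice in the case of $d_{ik}$, we obtain
\begin{equation}\label{eq:m2}
\sum_i\big(\|d_i\|_*^2+\|d_i'\|_*^2+\|\Delta_i^{x'}\cD^xT\|_2^2+\|\cD^{x'}d_i\|_2^2\big)+\sum_{i,k}\|d_{ik}\|_2^2\le C .
\end{equation}
Lemma \ref{lem:four} and Cauchy--Schwarz then give
\begin{equation}\label{eq:m4}
\sum_i\|d_i\|_4^2\le Cv,\qquad\sum_k\|d_k'\|_4^2\le Cv' .
\end{equation}

Next we differentiate $\psi_{\phi,Q}(x)=E\{\phi'(W)Z\}+\sum_iER(W,d_i)$. We use \eqref{eq:prod} and account for the centering constants in $W$ and $Z$ as before. Let $R_w$ and $R_d$ be the partial derivatives of $R$. The derivative is $\int\zeta\,d\nu(x')$, where
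\begin{align*}
\zeta={}&E\{\phi''(W)ZZ'\}+\cov\{\phi'(W),\cD^{x'}\cD^xT\}+\sum_kE\{R_w(W,d_k')Z+R_d(W,d_k')\Delta_k^{x'}\cD^xT\}\\
&+\sum_iE\{R_w(W,d_i)Z'+R_d(W,d_i)\cD^{x'}d_i\}+\sum_{i,k}E\,\omega_{ik},\\
\omega_{ik}={}&R(W+d_k',d_i+d_{ik})-R(W,d_i)-R_w(W,d_i)d_k'-R_d(W,d_i)d_{ik}.
\end{align*}
The first three terms come from $E\{\phi'(W)Z\}$ and the last two from $\sum_iER(W,d_i)$. Taylor's formula gives
\[
|R_w|\le L_3d^2,\quad|R_d|\le L_2|d|,\quad|R_{ww}|\le L_4d^2,\quad|R_{wd}|\le L_3|d|,\quad|R_{dd}|\le L_2 .
\]
Expanding $\omega_{ik}$ first in the second argument and then in the first, we find
\[
|\omega_{ik}|\le L_2d_{ik}^2+L_3|d_id_k'd_{ik}|+L_4d_i^2d_k'^2 .
\]

The first two terms of $\zeta$ are at most $CL_2$ in absolute value. By \eqref{eq:m2}, \eqref{eq:m4} and Cauchy--Schwarz, the two single sums are at most $C\{L_2+L_3(v+v')\}$. Since $\sum_{i,k}E(d_i^2d_k'^2)\le Cvv'$, the double sum is at most $C\{L_2+L_3(vv')^{1/2}+L_4vv'\}$. Under \eqref{eq:L} we conclude that
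\[
|\zeta|\le CL\{1+\epsilon^{-1}(v+v')+\epsilon^{-2}vv'\}\le CL\{1+\epsilon^{-2}(v^2+v'^2)\}.
\]
This proves the lemma. \qed

\section{Auxiliary lemmas and proofs}\label{app:C}

For nonempty $A\subseteq[n]$, let $\mathcal I(A)$ be the set of pairs $(S,\bk)$, with $S\subseteq[m]$, such that $\bk\in[n]^S$ lists the elements of $A$ without repetition. It has at most $m!$ members. Put $\alpha_A^2=\sum_{\mathcal I(A)}a_S(\bk)^2$, so that $\sum_A\alpha_A^2=s_n^2$.

\begin{lemma}\label{lem:struct}
Let $F=U[f]$, with Hoeffding components taken under $Q^n$.
\begin{enumerate}
\item[(i)] We have $\var_Q(F)\le Cs_n^2\int f^2\,dQ^m$.
\item[(ii)] If $f$ is bounded and $A\ne\emptyset$, then $F_A(y)=\int H_A(y_A,z)\,dQ^m(z)$, where $H_A$ does not depend on $Q$ and $|H_A|\le C\alpha_A\|f\|_\infty$. In particular, $\|F-E_QF\|_*\le Cs_n\|f\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:four}
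If $F$ is bounded and has degree at most $m$, then $\|F\|_4^2\le4^m\|F\|_2\|F\|_*$.
\end{lemma}

\begin{lemma}\label{lem:schur}
Let $\xi_1,\ldots,\xi_n$ be bounded functions of $n$ independent variables. Suppose that changing the $k$-th variable moves $\xi_i$ by at most $c_{ik}$, and that all row and column sums of $(c_{ik})$ are at most $\kappa$. Then $\var(\sum_i\xi_i^2)\le4\kappa^2E\sum_i\xi_i^2$.
\end{lemma}

\subsection{Proof of auxiliary lemmas}

\begin{proof}[Proof of Lemma \ref{lem:struct}]
The Hoeffding components of $f$ under $Q^m$ are
\[
f_S(x_S)=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\int f(x_{S'},z_{[m]\setminus S'})\,dQ^m(z).
\]
Insert $f=\sum_Sf_S$ into $U[f]$ and sum over the indices outside $S$. This gives $F_A(y)=\sum_{\mathcal I(A)}a_S(\bk)f_S(y_\bk)$. By Cauchy--Schwarz, $\sum_{\mathcal I(A)}|a_S(\bk)|\le C\alpha_A$. Part (ii) follows at once, and (i) follows from $\|f_S\|_2\le\|f\|_2$ and orthogonality.
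\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:four}]
This is a standard martingale argument; compare \citet{rio}. For bounded $G$, put $u=\|E_kG\|_4$ and $v=\|G-E_kG\|_4$. In the binomial expansion of $EG^4$, the term linear in $G-E_kG$ vanishes. So
\[
EG^4\le u^4+6u^2v^2+4uv^3+v^4\le(u^2+4v^2)^2 .
\]
Applying this for $k=1,\ldots,n$ in turn gives
\[
\|F\|_4^2\le\sum_A4^{|A|}\|F_A\|_4^2\le4^m\sum_A\|F_A\|_2\|F_A\|_\infty .
\]
Cauchy--Schwarz completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:schur}]
Let $F=\sum_i\xi_i^2$. Since $x^2-y^2\le2x(x-y)$, we have $F-F^{(k)}\le2\sum_ic_{ik}|\xi_i|$. By Cauchy--Schwarz,
\[
\sum_k(F-F^{(k)})_+^2\le4\kappa\sum_{i,k}c_{ik}\xi_i^2\le4\kappa^2F .
\]
Now apply the Efron--Stein inequality.
\end{proof}

\end{document}
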